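\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{fullthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Perturbed Khintchine-type theorems]{Perturbed Khintchine-type theorems beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inequality $\|n\theta+\varphi_n(\theta)\|\le\psi_n$ for Lipschitz functions $\varphi_n$. For $\psi_n=n^{-\sigma}$, a theorem of Glasscock gives infinitely many solutions for almost every $\theta$ when, among other hypotheses, the Lipschitz constants are $O(n^\kappa)$ with $\kappa<1-2\sigma$. We raise this exponent for every $0<\sigma<1$, to $1-11\sigma/6$ when $\sigma\le 6/11$, and remove the other hypotheses on $\varphi_n$. For general $\psi_n$ and Lipschitz constants $L_n$, we show that the divergence of $\sum\psi_n/\sqrt{1+nL_n}$ suffices under mild regularity. We also show that Khintchine's theorem can fail for perturbations that tend to zero in $C^1$.
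\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from $x\in\R$ to $\Z$ and $\Lip\varphi$ for the Lipschitz constant of a function $\varphi$. Given an open interval $J$, functions $\varphi_n:J\to\R$ and numbers $\psi_n>0$, we ask whether
\begin{equation}\label{eq:main}
\|n\theta+\varphi_n(\theta)\|\le\psi_n
\end{equation}
has infinitely many solutions $n\in\N$ for Lebesgue-a.e.\ $\theta\in J$. Here is the simplest form of the main theorem. The full version, in Section \ref{sec:main}, also restricts the integer that $n\theta+\varphi_n(\theta)$ approximates.

\begin{theorem}[Special case]\label{thm:main}
Let $0<\sigma<1$ and $\psi_n=n^{-\sigma}$. Suppose that $\Lip\varphi_n=O(n^\kappa)$ for some $\kappa<\kappa(\sigma)$, where
\[
\kappa(\sigma)=\begin{cases}
1-11\sigma/6, & 0<\sigma\le 6/11,\\
2-11\sigma/3, & 6/11\le\sigma\le 7/12,\\
1-41\sigma/21, & 7/12\le\sigma\le 21/22,\\
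2-3\sigma, & 21/22\le\sigma<1.
\end{cases}
\]
Then \eqref{eq:main} has infinitely many solutions for a.e.\ $\theta\in J$.
\end{theorem}

The closest earlier result is due to Glasscock \cite[Theorem 1]{Gl}, who introduced the problem in order to solve linear equations in Piatetski-Shapiro sequences. He requires $\kappa<1-2\sigma$. He also assumes that the $\varphi_n$ are $C^1$ and uniformly bounded, and that $\Lip\varphi_n$ is eventually non-increasing. Theorem \ref{thm:main} gains a power of $n$ for every $\sigma$, since
\begin{equation}\label{eq:gain}
\kappa(\sigma)-(1-2\sigma)=\max\Big\{\min\Big(\frac\sigma6,\,1-\frac{5\sigma}3\Big),\ \min\Big(\frac\sigma{21},\,1-\sigma\Big)\Big\}>0 .
\end{equation}
For example, uniformly Lipschitz perturbations are now allowed for $\sigma<6/11$ rather than $\sigma<1/2$. At $\sigma=1/2$ one may take $\varphi_n(\theta)=\sin(n^{1/13}\theta)$.

The exponent $1-2\sigma$ is a square-root barrier. Take $n$ of size $N$, and put $H=N^\sigma$ and $L=N^\kappa\ge 1/H$. The harmonics $h\le H$ detect \eqref{eq:main}, and the perturbation blurs the frequency $hn$ by $HL$. About $NH^2L$ pairs of frequencies then fail to be orthogonal. This is less than the squared main term $N^2$ only if $H<\sqrt{N/L}$. To go further, we find cancellation among these pairs, although their phases are unknown.

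The key step is Lemma \ref{lem:diff}, a differencing inequality that compares the problem at two nearby points $\theta$ and $\theta+\tau$. The unknown phases cancel, and by the Lipschitz condition what remains is close to the linear phase $n\tau$. We treat such nearly linear phases with Dirichlet polynomials when $\sigma\le7/12$ and with Kloosterman sums otherwise.

Glasscock's full theorem also covers general sequences $\psi_n$. The next result contains it, as we check in Section \ref{sec:series}, and loses no logarithms.

\begin{theorem}\label{thm:series}
Let $\Lip\varphi_n\le L_n=o(n)$. Suppose that $\psi_n/n$ and $L_n/n$ are eventually non-increasing, and that $\psi_n=O(\psi_{2n})$ or $L_n=O(L_{2n})$. If
\[
\sum_{n=1}^\infty\frac{\psi_n}{\sqrt{1+nL_n}}=\infty,
\]
then \eqref{eq:main} has infinitely many solutions for a.e.\ $\theta\in J$.
\end{theorem}

So when $\Lip\varphi_n=O(1/n)$ and $\psi_n$ is non-increasing, Khintchine's condition $\sum\psi_n=\infty$ is enough. The case of constant functions $\varphi_n$ is the moving target conjecture of Hauke and Ram\'irez \cite[Conjecture 2]{HR}. Michaud and Ram\'irez \cite{MR} proved that case under extra divergence, such as $\sum\psi_n(\log n)^{-1/2-\eps}=\infty$.

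One might hope that Khintchine's condition suffices for all uniformly Lipschitz perturbations. The first part of the following result disproves this.

\begin{proposition}\label{prop:counter}
In each of the following cases there are functions $\varphi_n(\theta)=c_n\theta$ for which \eqref{eq:main} has only finitely many solutions for a.e.\ $\theta\in(0,1)$:
\begin{enumerate}
\item[(a)] $\psi_n=1/(n\log n)$ for $n\ge2$, with $c_n=O((\log n)^{-1/25})$;
\item[(b)] $\psi_n=n^{-\sigma}$, with $c_n=O(n^\kappa)$, for any given $0<1-\sigma<\kappa<1$.
\end{enumerate}
\end{proposition}

The best exponent in Theorem \ref{thm:main} therefore lies between $\kappa(\sigma)$ and $1-\sigma$. We expect it to be $1-\sigma$, but we do not prove this.

Section \ref{sec:lemmas} contains the notation and lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:series} and Proposition \ref{prop:counter} in Section \ref{sec:series}.

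\section{Notation and auxiliary lemmas}\label{sec:lemmas}

Lebesgue measure is $\lambda$. We put $e(x)=e^{2\pi ix}$ and $\widehat f(y)=\int f(x)e(-xy)\,dx$. In a fraction $\overline n/k$, the bar denotes the inverse modulo $k$. The symbols $\ll$, $\gg$ and $\asymp$ have their usual meaning. Estimates involving $\eps$ hold for every $\eps>0$, and implied constants may depend on $\eps$ and on fixed exponents.

The first two lemmas collect standard facts. Lemmas \ref{lem:diff}--\ref{lem:sparse} are used for Theorem \ref{thm:main}, and Lemmas \ref{lem:thin} and \ref{lem:block} only for Theorem \ref{thm:series}.

\begin{lemma}[{\cite[Lemmas 1.6 and 2.3]{Ha}}]\label{lem:measure}\leavevmode
\begin{enumerate}
\item[(i)] Let $\Theta\subseteq J$ be measurable and $c>0$. If $\lambda(\Theta\cap J')\ge c\lambda(J')$ for all compact intervals $J'\subset J$, then $\lambda(J\setminus\Theta)=0$.
\item[(ii)] If the $G_j$ are measurable subsets of a bounded interval and $\sum\lambda(G_j)=\infty$, then
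\[
\lambda(\limsup G_j)\ge\limsup_{x\to\infty}\Big(\sum_{j\le x}\lambda(G_j)\Big)^2\Big/\sum_{i,j\le x}\lambda(G_i\cap G_j).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:standard}
Let $I$ be an interval and $\phi$ a smooth real function on $I$.
\begin{enumerate}
\item[(i)] If $\phi'$ is monotone, then $\int_Ie(\phi)\ll\min\big((\inf|\phi'|)^{-1},(\inf|\phi''|)^{-1/2}\big)$.
\item[(ii)] If $|\phi'''|\asymp\mu$ on $I$ and $M\ge\max(1,\lambda(I))$, then
\[\sum_{h\in I}e(\phi(h))\ll M\mu^{1/6}+M^{1/2}\mu^{-1/6}.\]
\item[(iii)] $\int_I|\sum_{n\le N}\alpha_nn^{it}|^2\,dt\ll(\lambda(I)+N)\sum_{n\le N}|\alpha_n|^2$ for all complex $\alpha_n$.
\item[(iv)] If $(\ell,k)=1$ and $\lambda(I)\le3k$, then $\sum_{n\in I,\,(n,k)=1}e(\ell\overline n/k)\ll k^{1/2+\eps}$.
\end{enumerate}
\end{lemma}

Parts (i) and (ii) are van der Corput's estimates \cite[Lemmas 4.2 and 4.4, Theorem 5.11]{Ti}. Part (iii) is \cite[Theorem 9.1]{IK}. Part (iv) is Weil's bound after completion; see \cite[Lemma 8]{DFI}.

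Fix a smooth even function $w\ge0$, supported in $[-1/2,1/2]$, with $\widehat w\ge0$ on $\R$ and $\widehat w\ge1$ on $[-2,2]$. A multiple of the convolution square of a narrow even bump will do. By Poisson summation,
\begin{equation}\label{eq:majorant}
\sum_{h\in\Z}w(h/H)e(hx)=H\sum_{j\in\Z}\widehat w(H(x-j))\ge H\cdot 1_{\|x\|\le2/H}.
\end{equation}

Let $1\le H,R\le N$, and let $\cN$ be a set of integers in $[N,4N)$. For coefficients $z_{h,n}$ indexed by $0<|h|\le H$ and $n\in\cN$, define
\begin{align}
\cQ(z)&=\frac1R\int_\R\Big|\sum_{h,n}z_{h,n}\,w\Big(\frac{hn-\xi}R\Big)\Big|^2d\xi\label{eq:Q1}\\
&=R\int_\R\widehat w(Rs)^2\Big|\sum_{h,n}z_{h,n}\,e(hns)\Big|^2ds\label{eq:Q2}\\
&=\sum_{h,n,h',m}z_{h,n}\overline{z_{h',m}}\;w_2\Big(\frac{hn-h'm}R\Big),\qquad w_2=w*w.\label{eq:Q3}
\end{align}
The equalities follow on expanding the squares. Note that $\cQ^{1/2}$ satisfies the triangle inequality. If $z$ is bounded and supported on $|h|\le H_0$, then \eqref{eq:Q3} and the divisor bound for $h'm$ give
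\begin{equation}\label{eq:trivial}
\cQ(z)\ll N^{1+\eps}H_0R.
\end{equation}
For $\gamma\in\R^{\cN}$, let $V(\gamma)$ be the value of $\cQ$ at $z_{h,n}=w(h/H)e(h\gamma_n)$. It measures how unevenly the sets $\{s:\|\gamma_n+ns\|\le1/H\}$ cover an interval of length $1/R$.

The next lemma comes from applying the Boas--Bellman form of Bessel's inequality \cite{Be} separately at each frequency $\xi$.

\begin{lemma}\label{lem:diff}
For $T\ge2$ and any $\gamma^1,\dots,\gamma^T\in\R^{\cN}$,
\[
\frac1T\sum_{i=1}^TV(\gamma^i)\le\frac{V(0)}T+V(0)^{1/2}\max_{i\ne j}V(\gamma^i-\gamma^j)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $V(\gamma)=R^{-1}\int|F_\gamma(\xi)|^2d\xi$ as in \eqref{eq:Q1}, and fix $\xi$. Give the pair $(h,n)$ the weight $w(h/H)w((hn-\xi)/R)\ge0$. In the resulting $\ell^2$ space, consider the vectors $v_i=(e(h\gamma^i_n))_{h,n}$ and the constant vector $\mathbf 1$. We have
\[
\langle v_i,\mathbf 1\rangle=F_{\gamma^i}(\xi),\qquad \langle v_i,v_j\rangle=F_{\gamma^i-\gamma^j}(\xi),\qquad\langle\mathbf 1,\mathbf 1\rangle=F_0(\xi).
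\]
The sum $\sum_i|\langle v_i,\mathbf 1\rangle|^2$ is at most $\langle\mathbf 1,\mathbf 1\rangle$ times the operator norm of the Gram matrix of the $v_i$. Bounding the off-diagonal part of that matrix by its Hilbert--Schmidt norm gives
\[
\sum_i|F_{\gamma^i}(\xi)|^2\le F_0(\xi)^2+F_0(\xi)\Big(\sum_{i\ne j}|F_{\gamma^i-\gamma^j}(\xi)|^2\Big)^{1/2}.
\]
Integrate in $\xi$ and apply the Cauchy--Schwarz inequality.
\end{proof}

Now fix $\beta,\omega,\eta>0$, let $H$ be large, and put
\begin{equation}\label{eq:params}
N=H^{1+\beta},\qquad R=H^{\beta+\omega}.
\end{equation}
Call $\delta\in\R^{\cN}$ \emph{nearly linear} if for some $\tau\in\R$, with $\Delta=R|\tau|$,
\begin{equation}\label{eq:nearly}
\delta_n=n\tau+\zeta_n,\qquad|\zeta_n|\le\Delta/H,\qquad H^\eta\le\Delta\le H^{\omega+3\eta}.
\end{equation}
The bound \eqref{eq:trivial} gives $V(\gamma)\ll N^2H^{\omega+\eps}$ for every $\gamma$. The next two lemmas give two situations in which
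\begin{equation}\label{eq:goal}
V(\delta)\ll N^2H^{-\omega-2\eta}\quad\text{for all nearly linear }\delta.
\end{equation}
The first passes from an exponential sum on a short arc to Dirichlet polynomials, a device also used in \cite{MRT}.

\begin{lemma}\label{lem:dense}
If $2/3+\omega+4\eta\le\beta\le5/6$, then \eqref{eq:goal} holds for $\cN=[N,2N)\cap\Z$.
\end{lemma}

\begin{proof}
It suffices to show $V(\delta)\ll NH^{5/3+2\eta}$. The hypothesis gives $R\le H$ and $\Delta\le H^{1/6}$. By symmetry and the triangle inequality we may take $\tau>0$ and keep only the terms with $h>0$. By the \emph{contribution} of a set of terms we mean the value of $\cQ$ on those terms alone.

By \eqref{eq:trivial}, the terms with $h<\Delta$ contribute $O(NH^{5/3})$. Split the rest into $O(\log H)$ ranges $[H_1,2H_1)$ with $\Delta\le H_1\le H$. For one such range put
\[
M=\frac{H_1}\Delta\ge1,\qquad\mu=\frac{N\Delta}{RH_1^2},\qquad\Lambda=M\mu^{1/6}+M^{1/2}\mu^{-1/6}\ge M^{3/4},
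\]
and cut the range into $O(\Delta)$ intervals $\cH\subseteq[h_0,h_0+M)$. We claim that each $\cH$ contributes $O(\Lambda^2NH/H_1)$. The whole range then contributes
\[
\ll\Delta^2\Lambda^2NH/H_1\ll NH\big(H_1\mu^{1/3}+\Delta\mu^{-1/3}\big).
\]
Both terms in the bracket increase with $H_1$. At $H_1=H$ we have $\mu=\Delta H^{-1-\omega}$, so they are at most $H^{2/3+\eta}$ and $H^{1/3+\omega+2\eta}\le H^{1/2}$. Thus the claim implies the lemma.

To prove the claim, note that $|M\zeta_n|\le1$ and expand
\[
e(h\zeta_n)=e(h_0\zeta_n)\sum_{k\ge0}\frac{(2\pi iM\zeta_n)^k}{k!}\Big(\frac{h-h_0}M\Big)^k.
\]
By the triangle inequality, it suffices to treat $z_{h,n}=a_h\alpha_ne(hn\tau)$, where $|\alpha_n|\le1$ and $(a_h)_{h\in\cH}$ has supremum and total variation $O(1)$.

Cut $[N,2N)$ into intervals $\cN'\subseteq[n_0,n_0+N/\Delta)$, with the $n_0$ spaced by $N/\Delta$. On $\cH\times\cN'$ we have $hn=h_0n_0+O(H_1N/\Delta)$, and $R\le H_1N/\Delta$. Hence only $O(1)$ of the intervals $\cN'$ are involved at any one $\xi$ in \eqref{eq:Q1}. So it suffices to show that each $\cN'$ contributes $O(\Lambda^2NH/(\Delta H_1))$.

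Put $U(y)=\sum_{h\in\cH}\sum_{n\in\cN'}a_h\alpha_ne(hny)$. By \eqref{eq:Q2}, the contribution of $\cN'$ is $R\int\widehat w(Rs)^2|U(\tau+s)|^2ds$. Since $\widehat w$ decays rapidly and $R\tau\ge H^\eta$, the part with $|s|>\tau/4$ is $O(1)$, and it is enough to prove
\begin{equation}\label{eq:arc}
R\int_{|y-y_0|\le1/R}|U(y)|^2dy\ll\Lambda^2\,\frac N\Delta\,\frac H{H_1}\qquad(\tau/2\le y_0\le2\tau).
\end{equation}

Let $X=h_0n_0y_0$ and $Y=X/\Delta\asymp H_1N/R$. Then $Y\gg H_1\ge\Delta$, so $Y^2\gg X$. All products $hny$ occurring in \eqref{eq:arc} are $X+O(Y)$. Choose a trapezoidal cutoff $\chi$ that equals $1$ at all of them and is supported in $[X-CY,X+CY]$, with $C$ absolute. Define
\[
G(t)=\int_0^\infty\chi(x)e(x)x^{-it}\frac{dx}x,\qquad A(t)=\sum_{h\in\cH}a_hh^{it},\qquad B(t)=\sum_{n\in\cN'}\alpha_nn^{it}.
\]
The function $y\mapsto\sum a_h\alpha_n\chi(hny)e(hny)$ has Mellin transform $GAB$. Since $Ry_0\asymp\Delta$, Plancherel's theorem bounds the left side of \eqref{eq:arc} by $O(\Delta\int_\R|GAB|^2)$.

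The phase $2\pi x-t\log x$ has derivatives $(2\pi x-t)/x$ and $t/x^2$, and $\chi(x)/x$ has variation $O(1/X)$. By Lemma \ref{lem:standard}(i), $G(t)\ll|t-2\pi X|^{-1}$ when $|t-2\pi X|\ge4\pi CY$, and $G(t)\ll X^{-1/2}$ otherwise. Applying Lemma \ref{lem:standard}(iii) on intervals of length $Y$ and $X$ respectively, we get
\[
\int_\R|GB|^2\ll\frac{Y+N}X\cdot\frac N\Delta,\qquad
\int_{|t-2\pi X|>X}|GB|^2\ll\frac{X+N}{X^2}\cdot\frac N\Delta\le\frac{Y+N}{XY}\cdot\frac N\Delta.
\]
If $|t-2\pi X|\le X$, the third derivative of $t\log h$ on $\cH$ has size $X/H_1^3\asymp\mu$. Then $A(t)\ll\Lambda$ by Lemma \ref{lem:standard}(ii) and partial summation. For other $t$ we use $|A(t)|^2\ll M^2\ll Y\Lambda^2$. Hence
\[
\Delta\int_\R|GAB|^2\ll\Lambda^2\Big(1+\frac NY\Big)\frac N\Delta .
\]
As $N/Y\asymp R/H_1\le H/H_1$, this proves \eqref{eq:arc}.
\end{proof}

In the second situation we turn the equation $hn-h'm=r$ into a sum of Kloosterman fractions, as in \cite{BC,DFI}. Because we may choose $\cN$, we can use the familiar device of moduli that factor conveniently. Then Weil's bound suffices.

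\begin{lemma}\label{lem:sparse}
If $\omega+4\eta\le\beta\le1/21$, then \eqref{eq:goal} holds for some $\cN\subseteq[N,4N)$ with $|\cN|\gg N/(\log N)^2$.
\end{lemma}

\begin{proof}
Put $A=H^{2\beta}\ge R$, $P=4A^2$ and $Q=N/P$, so that $Q>P^2$. Let $\cN$ consist of the products $pq$ of primes $p\in[P,2P)$ and $q\in[Q,2Q)$. It suffices to show $V(\delta)\ll N^{1+\eps}H$. By \eqref{eq:Q3},
\[
V(\delta)=\sum_{|r|\le R}w_2(r/R)e(r\tau)\sum_{hn-h'm=r}w(h/H)w(h'/H)e(h\zeta_n-h'\zeta_m).
\]
The terms with $r=0$ give $O(N^{1+\eps}H)$ by the divisor bound. If $r\ne0$, then $|r|<P$ forces $(n,m)=1$, and the conditions $h,h'\ne0$ hold automatically.

The function $x\mapsto w(x/H)e(-x\zeta_m)$ has derivative $O(\Delta/H)$, and $|h'-hn/m|\le R/N$. There are $O(N^{1+\eps}HR)$ terms. So replacing $h'$ by $hn/m$ in the summand costs $O(N^\eps R^2\Delta)=O(N)$ in total.

Put $u_n(\xi)=w(\xi/(nH))e(\xi\zeta_n/n)$. For given $r\ne0$ and coprime $n,m$, Poisson summation turns the sum over $h$ into
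\begin{gather*}
\sum_{h\equiv r\overline n\ (\mathrm{mod}\ m)}u_n(hn)\overline{u_m(hn)}=\sum_{a\in\Z}e\Big(\frac{ar\overline n}m\Big)I_{n,m}(a),\\
I_{n,m}(a)=\frac1{nm}\int_{|\xi|\le2NH} u_n(\xi)\overline{u_m(\xi)}\,e\Big(-\frac{a\xi}{nm}\Big)d\xi .
\end{gather*}
We have $u_n^{(k)}\ll_k(\Delta/(NH))^k$ and $N\Delta/H\le AH^{-\eta}$. Repeated integration by parts therefore shows that the terms with $|a|>A$ give $O(1)$ in total. The terms with $a=0$ give $O(NH)$. Indeed, $I_{n,m}(0)\ll H/N$ is independent of $r$, and since $H^\eta/R\le|\tau|\le1/2$,
\[
\sum_{r\ne0}w_2(r/R)e(r\tau)=R\sum_{j\in\Z}\widehat w(R(\tau-j))^2-w_2(0)\ll1.
\]

In the remaining terms write $m=pq$ and take the integral outside. They give $O(\mathcal BH/N)$, where for some $|\xi|\le2NH$ and some coefficients $z_{pq,r}\ll1$,
\[
\mathcal B=\sum_q\sum_{\substack{N\le n<4N\\ q\nmid n}}\Big|\sum_{p\nmid n}\ \sum_{0<|a|,|r|\le A}z_{pq,r}\,e\Big(\frac{ar\overline n}{pq}-\frac{a\xi}{npq}\Big)\Big|.
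\]
Here $n$ has been extended to all integers by positivity. By Cauchy--Schwarz,
\[
\mathcal B^2\ll NQ\sum_{q,p,p'}\ \sum_{a,r,a',r'}\Big|\sum_{\substack{N\le n<4N\\(n,pp'q)=1}}e\Big(\frac{ar\overline n}{pq}-\frac{a'r'\overline n}{p'q}\Big)e\Big(\frac yn\Big)\Big|,
\]
where $y\ll HA$ is independent of $n$. The factor $e(y/n)$ has variation $O(H^\beta)$.

If $p\ne p'$, the two fractions combine to $\ell\overline n/(pp'q)$ with $\ell=arp'-a'r'p$. This is coprime to $pp'$, because $0<|ar|,|a'r'|<P$. It is also coprime to $q$, because $0<|\ell|\le P^2<Q$. If $p=p'$, they combine to $\ell\overline n/(pq)$ with $\ell=ar-a'r'$ and $|\ell|<P$. Then $\ell$ vanishes for $O(A^{2+\eps})$ quadruples $(a,r,a',r')$ and is otherwise coprime to $pq$.

For $\ell\ne0$ we use Lemma \ref{lem:standard}(iv) and partial summation, and for $\ell=0$ the trivial bound. This gives
\[
\mathcal B^2\ll N^{1+\eps}Q^2\big(PA^2N+P^2A^4H^\beta(NP)^{1/2}\big)\ll N^{4+\eps}\big(1+H^{11\beta}N^{-1/2}\big).
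\]
Since $\beta\le1/21$, we have $H^{11\beta}\le N^{1/2}$. Hence $\mathcal B\ll N^{2+\eps}$, as required.
\end{proof}

The last two lemmas concern constant perturbations, and their implied constants are absolute. The first counts four-cycles in the manner of K\H{o}v\'ari, S\'os and Tur\'an.

\begin{lemma}\label{lem:thin}
Let $A\ge1$ and $0<\psi\le1/(200A^3)$. For integers $a\in[A,2A)$ and arbitrary $\gamma_a\in\R$, let $E_a=\{x\in\R/\Z:\|ax+\gamma_a\|<\psi\}$, and put $S=\sum_a1_{E_a}$. Then $\int_{S>r}S\ll r^{-1/2}A\psi$ for all $r\ge1$.
\end{lemma}

\begin{proof}
It suffices to prove $\int_{S\le r}S^2\ll r^{1/2}A\psi$ for all $r\ge1$, since we can then sum over the sets $\{2^jr<S\le2^{j+1}r\}$. The set $E_a$ consists of $a$ open arcs of length $2\psi/a$, spaced by $1/a$. By the bound on $\psi$,
\begin{equation}\label{eq:exact}
\text{a rational $x$ with denominator at most $16A^4$ and $\|x\|\le8\psi/A$ is an integer.}
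\end{equation}

Suppose an arc of $E_a$ meets an arc of $E_b$, and their translates by $i/a$ and $j/b$ also meet. Then $i/a\equiv j/b\pmod1$ by \eqref{eq:exact}. So at most $(a,b)$ pairs of arcs meet, and $\lambda(E_a\cap E_b)\le2(a,b)\psi/A$.

For $d<2A$, let $Y_d=\{\sum_{d\mid a}1_{E_a}\le r\}$. This set is closed, has period $1/d$, and contains $\{S\le r\}$. Form a graph on the multiples of $d$ in $[A,2A)$ by joining $a\ne b$ when $(a,b)=d$ and $E_a\cap E_b\cap Y_d\ne\emptyset$. We claim that any two vertices $a,a'$, possibly equal, have at most $4r(a,a')/d$ common neighbours.

Fix one common neighbour $b'$ and a point $y'\in E_a\cap E_{b'}$. Let $b$ be any common neighbour and take $y\in E_a\cap E_b\cap Y_d$. Say that the arc of $E_a$ containing $y$ is the translate by $i/a$ of the arc containing $y'$. Going round the cycle $a,b,a',b'$ and using \eqref{eq:exact}, we find integers $i',j,j'$ with
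\[
\frac ia+\frac{i'}{a'}+\frac jb+\frac{j'}{b'}\in\Z .
\]
As $aa'/d^2$ and $bb'/d^2$ are coprime, $d(i/a+i'/a')$ is an integer. Hence $i/a$ is a multiple of $1/a'$, and so of $1/(a,a')$. By periodicity, $E_b\cap Y_d$ meets one of $(a,a')/d$ arcs of $E_a$ that do not depend on $b$.

Cut the closure of such an arc into two closed halves. Each half is shorter than an arc of $E_b$. So if $E_b$ contains a point of $Y_d$ in one half, it contains the first or the last point of $Y_d$ in that half. Each of these points lies in at most $r$ of the sets $E_b$, and the claim follows.

Put $B=A/d$, and let $e_d$ be the number of edges. By Cauchy--Schwarz and the claim,
\[
e_d^2\ll B\sum_b\deg(b)^2\ll rB\sum_{k,k'<2B}(k,k')\ll rB^3\log(2+B).
\]
Thus $e_d\ll r^{1/2}B^{5/3}$, and
\[
\int_{S\le r}S^2\ll A\psi+\sum_{d<2A}e_d\frac{d\psi}A\ll A\psi+r^{1/2}\psi\sum_{d<2A}(A/d)^{2/3}\ll r^{1/2}A\psi.\qedhere
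\]
\end{proof}

\begin{lemma}\label{lem:block}
For every large $K$ there is a set $\cK\subseteq[K,2K)$ of $\gg K$ integers such that, for all real $\gamma_k$ and all measurable $X\subseteq[0,1)$,
\[
\sum_{k\in\cK}\lambda\{x\in X:\|kx+\gamma_k\|<3/K\}\ll\lambda(X)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\cK$ consist of the $k\in[K,2K)$ with a prime factor $p\in[K^{9/10},K]$. This factor is unique, and $|\cK|\gg K$ because $\sum1/p\asymp1$ over this range. Let $S_p(x)$ count the $k\in\cK$ with $p\mid k$ and $\|kx+\gamma_k\|<3/K$. For $r\ge1$ put $S_p'=\min(S_p,r)$.

We have $\int_0^1S_p\ll1/p$. Lemma \ref{lem:thin}, applied in the variable $px$ with $A=K/p$ and $\psi=3/K$, gives $\int_0^1(S_p-S_p')\ll r^{-1/2}/p$.

The function $S_p'$ has period $1/p$ and variation $O(K^2)$ on $[0,1]$. So the $j$th Fourier coefficient of $\sum_pS_p'$ is $O(K^3/|j|)$, and the frequencies $|j|>K^6$ add $O(1)$ to its squared $L^2$ norm. The same is true of $j=0$. Any other $j$ is divisible by at most six of the primes $p$. By Parseval's identity,
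\[
\int_0^1\Big(\sum_pS_p'\Big)^2\ll1+\sum_p\int_0^1(S_p')^2\ll r .
\]
Therefore $\int_X\sum_pS_p\ll(r\lambda(X))^{1/2}+r^{-1/2}$. We may assume $\lambda(X)>0$ and take $r=\lambda(X)^{-1/2}$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

Write $f_n(\theta)=n\theta+\varphi_n(\theta)$. We always have $\Lip\varphi_n=o(n)$, so for large $n$ the difference quotients of $f_n$ lie in $[n/2,3n/2]$.

\begin{definition}
A sequence of sets $\mathcal M_n\subseteq\Z$ is \emph{ample} if there is $c>0$ with the following property. For every compact interval $J'\subset J$ and all sufficiently large $n$,
\[
\big|\{\theta\in J':f_n(\theta)\in\mathcal M_n\}\big|\ge cn\lambda(J').
\]
\end{definition}

\begin{fullthm}
Let $0<\sigma<1$ and $\psi_n=n^{-\sigma}$. Let $\varphi_n:J\to\R$ satisfy $\Lip\varphi_n=O(n^\kappa)$ for some $\kappa<\kappa(\sigma)$, and let $(\mathcal M_n)$ be ample. Then for a.e.\ $\theta\in J$ there are infinitely many $n$ with
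\begin{equation}\label{eq:restricted}
\dist(f_n(\theta),\mathcal M_n)\le\psi_n .
\end{equation}
\end{fullthm}

The special case in the introduction is $\mathcal M_n=\Z$. The general case includes the ``twist'' of \cite{Gl}, which asks in addition that the fractional part $\{\rho_n(\theta)\}$ lie in a given interval $I$ of positive length.

To see this, recall the assumptions made there. The $\varphi_n$ are uniformly bounded, and $\Lip\varphi_n=o(n\psi_n)$, which for us follows from $\kappa(\sigma)<1-\sigma$. Put $e_{n,m}=(m-\varphi_n(m/n))/n$. On each compact interval $J'\subset J$, the numbers $\rho_n(e_{n,m})$ with $m/n\in J'$ equidistribute modulo $1$, and $\sup_{J'}|\rho_n'|=o(n/\psi_n)$. Following \cite{Gl}, let $\mathcal M_n$ consist of the $m$ for which $\{\rho_n(e_{n,m})\}$ lies in the middle third of $I$. This sequence is ample, since $f_n^{-1}(m)=m/n+O(1/n)$. Also $f_n(e_{n,m})=m+o(\psi_n)$. So \eqref{eq:restricted} gives $\theta=e_{n,m}+O(\psi_n/n)$ for some $m\in\mathcal M_n$, and then $\{\rho_n(\theta)\}\in I$ if $n$ is large.

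\begin{proof}[Proof of Theorem \ref{thm:main}]
We first choose the exponents. If $\sigma\le7/12$, take $\beta=\min(5/6,1/\sigma-1)$ and $\omega$ slightly less than $\beta-2/3$. Otherwise take $\beta=\min(1/21,1/\sigma-1)$ and $\omega$ slightly less than $\beta$. By \eqref{eq:gain} we can arrange that $\omega>0$ and
\begin{equation}\label{eq:kappa}
\kappa/\sigma<1/\sigma-2+\omega .
\end{equation}
For small $\eta>0$, Lemma \ref{lem:dense} or Lemma \ref{lem:sparse} applies. Let $H$ be large and define $N,R$ by \eqref{eq:params}. We obtain a set $\cN\subseteq[N,4N)$ with $|\cN|\gg N/(\log N)^2$ that satisfies \eqref{eq:goal}.

We use only the denominators $Dn$ with $n\in\cN$, where $D=\lceil H^{1/\sigma}/N\rceil$. Since $N\le H^{1/\sigma}$, they lie in $[H^{1/\sigma},8H^{1/\sigma}]$. Together with \eqref{eq:kappa}, this gives
\begin{equation}\label{eq:scales}
\frac1{8H}\le\psi_{Dn}\le\frac1H,\qquad\Lip\varphi_{Dn}\le\frac{DR}H\qquad(n\in\cN).
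\end{equation}

Fix a compact interval $J'\subset J$ of positive length. Put $T=\lceil H^{\omega+\eta}\rceil$ and $Z=\lceil H^\eta\rceil$, so that $TZ\le H^{\omega+3\eta}=o(R)$. Let $\theta_i=i/(DR)$. Cover $J'$ by intervals $[\theta_i,\theta_{i+1})\subset J$, where $i$ runs over a set $\mathcal I$ of $O_{J'}(DR)$ consecutive integers and $TZ$ divides $|\mathcal I|$.

Define $\gamma^i_n=f_{Dn}(\theta_i)$. By \eqref{eq:scales},
\[
\Big|\gamma^i_n-\gamma^j_n-n\,\frac{i-j}R\Big|\le\frac{|i-j|}H .
\]
So $\gamma^i-\gamma^j$ satisfies \eqref{eq:nearly} whenever $Z\le|i-j|\le TZ$. Partition $\mathcal I$ into arithmetic progressions of length $T$ and step $Z$, and apply Lemma \ref{lem:diff} to each. Using $V(0)\ll N^2H^{\omega+\eps}$ and \eqref{eq:goal}, we get
\begin{equation}\label{eq:variance}
\frac1{|\mathcal I|}\sum_{i\in\mathcal I}V(\gamma^i)\ll N^2H^{-\eta/2}=o(|\cN|^2).
\end{equation}

Let $G_n$ be the set of $\theta\in J'$ that satisfy \eqref{eq:restricted}. If $\theta=\theta_i+s/D$ with $0\le s<1/R$, then $|f_{Dn}(\theta)-\gamma^i_n-ns|\le1/H$ by \eqref{eq:scales}. So \eqref{eq:majorant} gives
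\[
H\sum_{n\in\cN}1_{G_{Dn}}(\theta)\le w(0)|\cN|+\mathcal E(\theta),\qquad\mathcal E(\theta)=\sum_{n\in\cN}\sum_{h\ne0}w(h/H)e\big(h(\gamma^i_n+ns)\big).
\]
By \eqref{eq:Q2} and \eqref{eq:variance}, $\int_{J'}|\mathcal E|^2\le(DR)^{-1}\sum_{i\in\mathcal I}V(\gamma^i)=o(|\cN|^2)$.

The set $G_n$ contains every point of $J'$ within $2\psi_n/(3n)$ of $f_n^{-1}(\mathcal M_n)$. By ampleness, $\lambda(G_n)\ge c\psi_n\lambda(J')/2$ for large $n$. Now fix $n_0$, put $X=\bigcup_{n\ge n_0}G_n$, and integrate the last displayed inequality over $X$. By Cauchy--Schwarz, as $H\to\infty$,
\[
\frac{c\lambda(J')}{16}\le\frac H{|\cN|}\sum_{n\in\cN}\lambda(G_{Dn})\le w(0)\lambda(X)+o(1).
\]
Letting $H\to\infty$ and then $n_0\to\infty$ gives $\lambda(\limsup G_n)\ge c\lambda(J')/(16w(0))$. The constant does not depend on $J'$, so Lemma \ref{lem:measure}(i) completes the proof.
\end{proof}

\section{General approximation functions and counterexamples}\label{sec:series}

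We prove Theorem \ref{thm:series} with the stronger conclusion \eqref{eq:restricted}, for any ample sequence $(\mathcal M_n)$.

In this form it contains the full version of \cite[Theorem 1]{Gl}. The twist was dealt with above. With $L_n=\sup|\varphi_n'|$, the hypotheses there include that $\psi_n/n$ and $L_n$ are eventually non-increasing, that $\psi_n\ll\psi_{2n}$, and that, with sums over primes,
\[
\sum_{p\le x}\max(\psi_p,L_p)(\log p)^2=o\Big(\Big(\sum_{p\le x}\psi_p\Big)^2\Big).
\]
By Cauchy--Schwarz this forces $\sum\psi_n^2/\max(\psi_n,L_n)=\infty$. The $n$th term of this series is $O(a_n+na_n^2)$, where $a_n=\psi_n/\sqrt{1+nL_n}$. Also $a_m\gg a_n$ for $n\le m\le2n$. If $\sum a_n$ converged, then $na_n$ would be bounded, and the series would converge too. Hence $\sum a_n=\infty$.

The proof below extracts well-separated approximating points from Lemma \ref{lem:block}. It then concludes by the method of regular systems \cite{BS,Ber}.

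\begin{proof}[Proof of Theorem \ref{thm:series}]
Let $N$ run over large powers of $2$, and put $t_N=N\psi_{2N}/\sqrt{1+NL_N}$. By monotonicity,
\[
\sum_{N\le n<2N}\frac{\psi_n}{\sqrt{1+nL_n}}\ll\frac{N\psi_N}{\sqrt{1+NL_{2N}}}.
\]
This is $O(t_{2N})$ if $\psi_n\ll\psi_{2n}$, and $O(t_{N/2})$ if $L_n\ll L_{2n}$. Hence $\sum t_N=\infty$.

Fix a compact interval $J'\subset J$ of positive length. Implied constants below may depend on $c$ but not on $J'$. Put $D_0=\max(1,1/\lambda(J'))$ and
\[
D=\big\lceil D_0\sqrt{1+NL_N}\big\rceil,\qquad K=\frac ND,\qquad r_N=\frac1{4KN},\qquad\mu_N=\min(1,K\psi_{2N}).
\]
Then $\sum\mu_N=\infty$. Up to a factor $2$, $K$ equals $D_0^{-1}(N^{-2}+L_N/N)^{-1/2}$, which increases to infinity. So $r_N/r_M\le2M/N$ for $M<N$.

Take $\cK$ from Lemma \ref{lem:block}. Let $\mathcal P$ be the set of $\theta\in J'$ with $f_{Dk}(\theta)\in\mathcal M_{Dk}$ for some $k\in\cK$. Let $X$ be the set of points of $J'$ within $r_N$ of $\mathcal P$. By ampleness,
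\begin{equation}\label{eq:lower}
\sum_{k\in\cK}\lambda\{\theta\in X:\|f_{Dk}(\theta)\|<1/K\}\ge|\cK|\,cN\lambda(J')\,r_N\gg\lambda(J').
\end{equation}
Cover $J'$ by at most $2D\lambda(J')$ disjoint intervals $I=[\theta_0,\theta_0+1/D)$ with $\theta_0\in J'$. For $\theta=\theta_0+x/D\in I\cap J'$ we have
\[
|f_{Dk}(\theta)-f_{Dk}(\theta_0)-kx|\le2L_N/D\le2/K .
\]
By Lemma \ref{lem:block} and H\"older's inequality, the left side of \eqref{eq:lower} is
\[
\ll\sum_ID^{-1}\big(D\lambda(X\cap I)\big)^{1/4}\ll\lambda(J')^{3/4}\lambda(X)^{1/4}.
\]
Thus $\lambda(X)\gg\lambda(J')$. A maximal $r_N$-separated subset of $\mathcal P$ therefore has $\asymp\lambda(J')/r_N$ elements.

Let $G_N$ be the union of the open intervals of length $\mu_Nr_N$ centred at these elements, so that $\lambda(G_N)\asymp\mu_N\lambda(J')$. Each $\theta\in G_N$ satisfies \eqref{eq:restricted} for some $n\in[N,2N)$, because $3N\mu_Nr_N/2\le\psi_{2N}/2\le\psi_n$.

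By separation, an interval of length $l$ meets $G_N$ in measure $O(\mu_N(l+r_N))$. For $M<N$ this gives
\[
\lambda(G_M\cap G_N)\ll\frac{\lambda(J')}{r_M}\,\mu_N(\mu_Mr_M+r_N)\ll\lambda(J')\,\mu_N\Big(\mu_M+\frac MN\Big).
\]
The ratios $M/N$ sum to at most $1$ over powers of two $M<N$. So Lemma \ref{lem:measure}(ii) yields $\lambda(\limsup G_N)\gg\lambda(J')$. Since $\limsup G_N\subseteq J'$, Lemma \ref{lem:measure}(i) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
In both cases we choose real numbers $\nu_n$ and put $c_n=\nu_n-n$. Then \eqref{eq:main} reads $\|\nu_n\theta\|\le\psi_n$.

(a) We use the multiplication table theorem of Erd\H{o}s; see \cite{Fo} for its sharp form. It shows that there are $O(x^2(\log x)^{-0.086})$ distinct products of two positive integers not exceeding $x$. For $N=2^j\le n<2N$ with $j\ge1$, set
\[
K=\lceil j^{1/25}\rceil,\qquad d_n=\lceil KN^2/n\rceil,\qquad\nu_n=KN^2/d_n .
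\]
Then $KN/2\le d_n\le KN$ and $|c_n|\le n/d_n\le4/K$.

If $\theta\in(0,1)$ solves \eqref{eq:main} for such an $n$, it lies within $O(1/(jN^2))$ of $md_n/(KN^2)$ for some integer $0\le m\le2N$. As $n$ and $m$ vary, there are $O(K^2N^2j^{-0.086})$ distinct points of this form. So these $\theta$ form a set of measure $O(j^{-1.006})$. This is summable in $j$, and the Borel--Cantelli lemma applies.

(b) Put $s=1/(1-\kappa)$, and let $\nu_n$ be the largest number $j^s\le n$ with $j\in\N$. Then $c_n\ll n^\kappa$. If \eqref{eq:main} has infinitely many solutions, then $\|j^s\theta\|\le j^{-s\sigma}$ for infinitely many $j$. The $j$th of these events has measure $O(j^{-s\sigma})$, and $s\sigma>1$. The Borel--Cantelli lemma applies again.
\end{proof}

\end{document}
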